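\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbf C}
\def\P{\mathbf P}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\let\eps\varepsilon
\let\phi\varphi
\let\bar\overline
\def\abs#1{\left|#1\right|}
\def\norm#1{\left\|#1\right\|}
\def\hc{\widehat c}
\def\div{\operatorname{div}}
\def\hdiv{\mathop{\widehat{\operatorname{div}}}}
\def\dd{\,\mathrm d}

\title{Logarithmic equidistribution from ordinary equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambert-Loir and Thuillier proved that points of small height on a
projective variety equidistribute against functions with logarithmic
singularities along a divisor of minimal height. This note contains:

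1) A short deduction of their theorem from Zhang's inequality and
equidistribution for continuous functions. A suitable choice of Green
function for the divisor replaces the variation of arithmetic volumes
used in earlier proofs;

2) The same argument for small subvarieties, and a complete proof,
following Boucksom and Eriksson, of the formula for generalized Mahler
measures on which both results rest.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a number field, $X$ is an integral projective
$F$-scheme of dimension $d\geq1$, and $\bar L$ is an ample line bundle
on~$X$ with a semi-positive adelic metric, as in~\cite{Zh}. For a nonzero
effective cycle~$Z$ of dimension~$e$, we write
\[
\deg_L(Z)=(c_1(L)^e|Z),\qquad h_{\bar L}(Z)=(\hc_1(\bar L)^{e+1}|Z),\qquad
h'_{\bar L}(Z)=\frac{h_{\bar L}(Z)}{(e+1)\deg_L(Z)}.
\]

A place~$v$ of~$F$ gives a complete algebraically closed field~$\C_v$ and
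a compact analytic space~$X_v$ over~$\C_v$, complex or Berkovich. It also
gives the probability measure $\mu_v=c_1(\bar L)_v^d/\deg_L(X)$ on~$X_v$
(see~\cite{CL}). Our absolute values extend the usual ones of~$\Q$, so
that sums over places carry the weights $\lambda_v=[F_v:\Q_v]/[F:\Q]$. For
$x\in X(\bar F)$, let $\mu_{x,v}$ be the uniform probability measure on
the Galois orbit of~$x$ in~$X_v$. The height of~$x$ relative to an
adelically metrized line bundle~$\bar M$ is
\begin{equation}\label{eq.height}
h_{\bar M}(x)=\sum_v\lambda_v\int_{X_v}\log\norm s_v^{-1}\dd\mu_{x,v},
\end{equation}
where $s$ is any local section of~$M$ with $s(x)\neq0$.

A sequence of points, or of subvarieties, is \emph{generic} if no closed
subset $Z\subsetneq X$ contains infinitely many of its terms. We start,
as Chambert-Loir and Thuillier do, from the following results of Zhang
\cite[Theorem~1.10]{Zh} and Yuan \cite[Theorem~3.1]{Yu}.

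\begin{theo}\label{theo.equi}
Let $(x_n)$ be a generic sequence in $X(\bar F)$.
\begin{enumerate}
\item[a)] For every ample line bundle $\bar P$ with a semi-positive adelic
metric, $\liminf_n h_{\bar P}(x_n)\geq h'_{\bar P}(X)$.
\item[b)] If $h_{\bar L}(x_n)\to h'_{\bar L}(X)$, then $\mu_{x_n,v}$
converges weakly to~$\mu_v$ at every place~$v$.
\end{enumerate}
\end{theo}

Let $D$ be an effective Cartier divisor. A function~$\phi$ on~$X_v$ has
\emph{at most logarithmic singularities along~$D$} if it is continuous
on $X_v\setminus D_v$ and if $X_v$ is covered by open sets~$U$ on which
$\abs\phi\leq c_U\log\abs{f_U}^{-1}$, with $c_U$ a constant and $f_U$ an
equation of~$D$. Our aim is a new proof of
\cite[Th\'eor\`eme~1.2]{CLT}.

\begin{theo}[Chambert-Loir, Thuillier]\label{theo.log}
Let $(x_n)$ be a generic sequence in $X(\bar F)$ with
$h_{\bar L}(x_n)\to h'_{\bar L}(X)$, and let $D\neq0$ be an effective
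Cartier divisor on~$X$.
\begin{enumerate}
\item[a)] One has $h'_{\bar L}(D)\geq h'_{\bar L}(X)$.
\item[b)] Suppose that $h'_{\bar L}(D)=h'_{\bar L}(X)$. Let $v$ be a
place and let $\phi$ be a function on~$X_v$ with at most logarithmic
singularities along~$D$. Then $\phi$ is $\mu_v$-integrable and
\[
\int_{X_v}\phi\dd\mu_{x_n,v}\longrightarrow\int_{X_v}\phi\dd\mu_v .
\]
\end{enumerate}
\end{theo}

Here are some comments on the proof and on its scope.

\medskip
1) The original proof determines $\lim h_{\bar M}(x_n)$ for an arbitrary
admissible metric on $M=\mathscr O(D)$. The perturbations
$\bar L^{\otimes t}\otimes\bar M^{\pm1}$ need not be semi-positive, so
Theorem~\ref{theo.equi}\,a) does not apply to them. The authors therefore
expand their arithmetic volumes, by means of Yuan's arithmetic Siu
inequality \cite[\S5 and Lemme~6.1]{CLT}. The later generalizations also
go through volumes. S\'edillot~\cite{Se} differentiates the $\chi$-volume
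over an adelic curve, and Balla\"y and Sombra~\cite{BS} refine the Siu
inequality.

\medskip
2) This step can be dropped. Only an \emph{upper} bound for
$h_{\bar M}(x_n)$ is needed, since the lower bound comes from
semicontinuity. It is needed for only \emph{one} metric, since the
statement mentions none. We choose the metric so that
$\bar L^{\otimes k}\otimes\bar M^{-1}$ is semi-positive for some~$k$. The
upper bound is then Theorem~\ref{theo.equi}\,a), used as in the
variational principle of Szpiro, Ullmo and Zhang~\cite{SUZ}. This choice
is the point of the note; we know of no earlier use of it for this
purpose. Yuan's inequality remains behind Theorem~\ref{theo.equi}\,b),
which \cite{CLT} uses as well, but it plays no part in the passage from
continuous to singular functions.

\medskip
3) Both assertions come from one inequality, valid whatever the height
of~$D$. Let $g_v$ be a Green function for~$D$ on~$X_v$. Let $\phi$ be
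continuous on $X_v\setminus D_v$, and let $c>0$ be such that
$\abs\phi-cg_v$ is bounded above there. We shall show that
\begin{equation}\label{eq.main}
\limsup_n\abs{\int_{X_v}\phi\dd\mu_{x_n,v}-\int_{X_v}\phi\dd\mu_v}
\leq\frac c{\lambda_v}\,\frac{d\deg_L(D)}{\deg_L(X)}
\bigl(h'_{\bar L}(D)-h'_{\bar L}(X)\bigr).
\end{equation}
The left-hand side can be positive, by an example of
Autissier~\cite{Au1}; see also \cite[\S8]{CLT}.

\medskip
4) The argument also gives the version for subvarieties,
\cite[Th\'eor\`eme~1.3]{CLT}. For continuous test functions, results of
this kind are due to Baker and Ih~\cite{BI}, Autissier~\cite{Au2} and
Yuan~\cite{Yu}.

\begin{theo}[Chambert-Loir, Thuillier]\label{theo.sub}
Assume that $h'_{\bar L}(Z)\geq h'_{\bar L}(X)$ for all subvarieties~$Z$
of dimension $p-1$. Let $(Y_n)$ be a generic sequence of subvarieties of
dimension~$p$ with $h'_{\bar L}(Y_n)\to h'_{\bar L}(X)$. Then assertions
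\textup{a)} and \textup{b)} of Theorem~\ref{theo.log} hold with
$\mu_{x_n,v}$ replaced by
$\mu_{Y_n,v}=c_1(\bar L)^p_v\,\delta_{Y_n}/\deg_L(Y_n)$.
\end{theo}

\bigskip
The height of~$D$ enters through the other main result of~\cite{CLT},
their Th\'eor\`eme~1.4, which we also prove.

\begin{theo}[Chambert-Loir, Thuillier]\label{theo.mahler}
Let $\bar H$ and $\bar M$ be line bundles on~$X$ with admissible adelic
metrics, and let $s\neq0$ be a global section of~$M$. Each function
$\log\norm s_v^{-1}$ is integrable for $c_1(\bar H)_v^d$, and
\[
(\hc_1(\bar H)^d\hc_1(\bar M)|X)=(\hc_1(\bar H)^d|\div s)
+\sum_v\lambda_v\int_{X_v}\log\norm s_v^{-1}\,c_1(\bar H)_v^d .
\]
\end{theo}

For smooth metrics, this is the inductive formula of~\cite{BGS}.
Maillot~\cite{Ma} allowed non-smooth metrics at the archimedean places.
The general case is proved in~\cite{CLT}, and over any non-archimedean
field by Gubler and Hertel~\cite{GH}, by truncating Green functions and
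changing the metrics one at a time in an induction. Boucksom and Eriksson
\cite[Lemma~8.6 and Theorem~8.12]{BE} obtained the integrability and
continuity of these integrals more quickly, from an estimate of
Chern--Levine--Nirenberg type and monotone convergence. We follow their
method and claim no novelty for it. Our approximating functions come from
rescaling the coordinates of a projective embedding, which works in the
same way at all places.

\medskip
Section~\ref{sec.rappels} lists the standard facts that we use.
Section~\ref{sec.green} proves Theorem~\ref{theo.mahler} in its local
form. Theorem~\ref{theo.log} is proved in Section~\ref{sec.log} and
Theorem~\ref{theo.sub} in Section~\ref{sec.sub}. No result of~\cite{CLT}
or~\cite{BE} is assumed.

\section{Reminders on metrics, measures and local heights}
\label{sec.rappels}

We fix a place~$v$. In the local statements, $X$ may be defined over~$F$
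or over~$F_v$. References are \cite{Zh,Gu,CL}.

\subsection*{Metrics and Green functions}
All metrics are continuous. A metric is \emph{smooth} if it is
$\mathscr C^\infty$ (for $v$ archimedean), or if one of its powers comes
from a projective model (for $v$ ultrametric). It is \emph{semi-positive}
if it is a uniform limit of smooth metrics whose curvature is nonnegative,
respectively whose model is nef on the special fibre. A metrized line
bundle is \emph{admissible} if it is a quotient of two semi-positive ones.
An adelic metric comes from a single model at almost all places.

Equip $\C_v^{r+1}$ with the hermitian norm if $v$ is archimedean, and with
the maximum norm otherwise. This defines the standard adelic metric on
$\mathscr O_{\P^r}(1)$. Its pull-back by a closed embedding is smooth and
semi-positive at every place.

A \emph{Green function} for a Cartier divisor~$D$ is a function
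$g=\log\norm{s_D}^{-1}$, where $s_D$ is the canonical section of
$\mathscr O(D)$ and $\norm\cdot$ is a metric on $\mathscr O(D)$. We call
$g$ smooth, semi-positive or admissible when the metric is, and we write
$c_1(D,g)$ for $c_1(\mathscr O(D),\norm\cdot)$. Two Green functions
for~$D$ differ by a continuous function on~$X_v$. If $D$ is effective,
then $g$ is bounded below and equals $+\infty$ on~$D_v$. If in addition
the metric is adelic, then $g_v\geq0$ for almost all~$v$, because $s_D$
extends to a section of the model there.

\subsection*{Measures and heights}
Let $Z$ be a cycle of dimension~$e$. Let $\bar L_0,\dots,\bar L_e$ be
admissible, with rational sections $s_0,\dots,s_e$ whose divisors meet
properly on~$Z$. Since $X$ is projective, such sections can be chosen one
after another. We use three facts.

\begin{enumerate}
\item[(A)] The measure $c_1(\bar L_1)\cdots c_1(\bar L_e)\delta_Z$
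on~$X_v$ is symmetric and multilinear. If the $\bar L_i$ are semi-positive
and $Z$ is effective, it is positive, of mass
$(c_1(L_1)\cdots c_1(L_e)|Z)$.

\item[(B)] The local height $(\hdiv s_0\cdots\hdiv s_e|Z)_v$ is symmetric
and multilinear. If the metric of~$L_0$ is multiplied by $\exp(-f)$, with
$f$ continuous, and remains admissible, the local height increases by
\[
\int_{X_v}f\,c_1(\bar L_1)\cdots c_1(\bar L_e)\delta_Z .
\]
For adelic metrics, almost all local heights vanish, and their sum with
weights~$\lambda_v$ is $(\hc_1(\bar L_0)\cdots\hc_1(\bar L_e)|Z)$.

\item[(C)] Take $Z=X$, and put $D=\div s_0$ and
$g=\log\norm{s_0}^{-1}$. If $\bar L_1,\dots,\bar L_d$ are \emph{smooth},
then $c_1(\bar L_1)\cdots c_1(\bar L_d)$ does not charge the support
of~$D$, it integrates~$g$, and
\begin{equation}\label{eq.induction}
\int_{X_v}g\,c_1(\bar L_1)\cdots c_1(\bar L_d)
=(\hdiv s_0\cdots\hdiv s_d|X)_v-(\hdiv s_1\cdots\hdiv s_d|D)_v .
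\end{equation}
\end{enumerate}

\section{Integrals of Green functions}
\label{sec.green}

The local form of Theorem~\ref{theo.mahler} is
\cite[Th\'eor\`eme~4.1]{CLT}.

\begin{theo}\label{theo.local}
Assertion \textup{(C)} holds for all admissible
$\bar L_0,\dots,\bar L_d$.
\end{theo}

Theorem~\ref{theo.mahler} follows from this and~(B), by taking
$\bar L_0=\bar M$ and $\bar L_1=\dots=\bar L_d=\bar H$ and summing
over~$v$.

\begin{proof}
Write $\mathbf L=(\bar L_1,\dots,\bar L_d)$ and
$\mu_{\mathbf L}=c_1(\bar L_1)\cdots c_1(\bar L_d)$. Let $I(g,\mathbf L)$
denote the right-hand side of~\eqref{eq.induction}. By~(B), multiplying
the metric of~$L_i$, for some $i\geq1$, by $\exp(-f)$ increases
$I(g,\mathbf L)$ by
\begin{equation}\label{eq.change}
\int_{X_v}f\,c_1(D,g)\,\Omega-\int_{X_v}f\,\Omega\,\delta_D,
\qquad\text{where }\Omega=\prod_{l\neq 0,i}c_1(\bar L_l).
\end{equation}

\emph{Reductions.} --- By~(C), $I(g,\mathbf L)$ does not depend on
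$s_1,\dots,s_d$ when $\mathbf L$ is smooth. By~\eqref{eq.change}, the same
is true in general. Both sides of~\eqref{eq.induction} are thus
multilinear in $(D,g),\bar L_1,\dots,\bar L_d$. Every Cartier divisor
on~$X$ is a difference of two effective very ample ones. So we may assume
that $\bar L_1,\dots,\bar L_d$ are semi-positive and that $D$ is effective
and very ample. By~(B), it suffices to treat one admissible Green function
for~$D$.

\smallskip
\emph{Rescaling.} --- Complete $s_0$ to a basis $s_0,u_1,\dots,u_r$ of
$H^0(X,\mathscr O(D))$, and choose $b\in F$ with $0<\abs b_v<1$. For
$j\geq0$, pull back the standard metric by the embedding
$(s_0:b^ju_1:\dots:b^ju_r)$. This gives the semi-positive Green function
\[
g_j=\log\norm{\bigl(1,\;b^ju_1/s_0,\;\dots,\;b^ju_r/s_0\bigr)} .
\]
Outside~$D_v$, the sequence $(g_j)$ decreases to~$0$. The continuous
function $g_0-g_j$ equals $j\log\abs b_v^{-1}$ on~$D_v$. Hence $g_0-g_j$
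increases to~$g_0$ everywhere on~$X_v$. By~(B),
\begin{equation}\label{eq.split}
I(g_0,\mathbf L)=\int_{X_v}(g_0-g_j)\dd\mu_{\mathbf L}+I(g_j,\mathbf L).
\end{equation}

\emph{The last term tends to $0$.} --- Let $\eps>0$. Choose smooth
semi-positive metrics~$\mathbf L'$ on $L_1,\dots,L_d$ which differ from
those of~$\mathbf L$ by factors $\exp(-f_i)$ with $\abs{f_i}\leq\eps$.
Pass from $\mathbf L$ to~$\mathbf L'$ one metric at a time. For $g=g_j$,
the two measures in~\eqref{eq.change} are positive by~(A), and both have
mass $(\prod_{l\neq0,i}c_1(L_l)|D)$. Therefore
\[
\abs{I(g_j,\mathbf L)-I(g_j,\mathbf L')}\leq C\eps,
\]
with $C$ independent of $j$ and~$\eps$. By~(C) and dominated convergence,
$I(g_j,\mathbf L')=\int g_j\dd\mu_{\mathbf L'}$ tends to~$0$. Since $\eps$
is arbitrary, $I(g_j,\mathbf L)\to0$.

\smallskip
Monotone convergence in~\eqref{eq.split} now gives
$\int g_0\dd\mu_{\mathbf L}=I(g_0,\mathbf L)$. In particular the integral
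is finite, and $D_v$ has measure zero.
\end{proof}

\section{Proof of logarithmic equidistribution}
\label{sec.log}

We keep the hypotheses of Theorem~\ref{theo.log}. Multiplying the
archimedean metrics of~$\bar L$ by a constant shifts all the numbers
$h'_{\bar L}(Z)$ and $h_{\bar L}(x)$ by the same amount, and changes no
measure. So we may assume that $h_{\bar L}(X)=0$. Then
$h_{\bar L}(x_n)\to0$.

\begin{lemm}\label{lemm.metric}
Every line bundle~$M$ on~$X$ has an admissible adelic metric for which
\[
\limsup_n h_{\bar M}(x_n)\leq
\frac{(\hc_1(\bar L)^d\hc_1(\bar M)|X)}{\deg_L(X)} .
\]
\end{lemm}

\begin{proof}
Choose $k\geq1$ such that $N=L^{\otimes k}\otimes M^{-1}$ is very ample.
Give $N$ the standard metric of a projective embedding, and \emph{define}
$\bar M=\bar L^{\otimes k}\otimes\bar N^{-1}$. For every integer
$t\geq k$, the bundle
\[
\bar P_t=\bar L^{\otimes t}\otimes\bar M^{-1}
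=\bar L^{\otimes(t-k)}\otimes\bar N
\]
is ample and semi-positive. Since $h_{\bar L}(x_n)\to0$,
Theorem~\ref{theo.equi}\,a) gives
\[
\limsup_n h_{\bar M}(x_n)=-\liminf_n h_{\bar P_t}(x_n)
\leq-h'_{\bar P_t}(X).
\]
Since $h_{\bar L}(X)=0$, multilinearity gives
\[
-h'_{\bar P_t}(X)=
\frac{(d+1)\,t^d\,(\hc_1(\bar L)^d\hc_1(\bar M)|X)+\mathrm O(t^{d-1})}
{(d+1)\,t^d\deg_L(X)+\mathrm O(t^{d-1})}.
\]
Let $t$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.log}]
Give $M=\mathscr O(D)$ the metric of the lemma, and let $(g_w)$ be the
corresponding Green functions, indexed by the places~$w$ of~$F$. By
Theorem~\ref{theo.mahler}, each $g_w$ is $\mu_w$-integrable, so that
$\mu_w(D_w)=0$, and the lemma reads
\begin{equation}\label{eq.upper}
\limsup_n h_{\bar M}(x_n)\leq
\sum_w\lambda_w\int_{X_w}g_w\dd\mu_w+\frac{h_{\bar L}(D)}{\deg_L(X)} .
\end{equation}

Let $v$, $\phi$ and $c$ be as in~\eqref{eq.main}. The condition on~$c$
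does not depend on the Green function, and it makes $\phi$ integrable
for~$\mu_v$. Discarding finitely many terms, we assume that no~$x_n$ lies
on~$D$. For $\eps=\pm1/c$, put
\[
\psi_v=g_v+\eps\phi,\qquad\psi_w=g_w\quad(w\neq v).
\]
Each $\psi_w$ is continuous and bounded below on $X_w\setminus D_w$.
Redefine it on~$D_w$ to be its infimum on $X_w\setminus D_w$. This changes
none of its integrals and makes it lower semicontinuous on~$X_w$, hence
the supremum of its continuous minorants. Theorem~\ref{theo.equi}\,b) then
yields
\[
\liminf_n\int_{X_w}\psi_w\dd\mu_{x_n,w}\geq\int_{X_w}\psi_w\dd\mu_w .
\]
Almost all the $\psi_w$ are nonnegative, so Fatou's lemma allows us to sum
over~$w$. In view of~\eqref{eq.height}, we get
\begin{multline}\label{eq.lower}
\liminf_n\Bigl(h_{\bar M}(x_n)
+\eps\lambda_v\int_{X_v}\phi\dd\mu_{x_n,v}\Bigr)\\
\geq\sum_w\lambda_w\int_{X_w}g_w\dd\mu_w
+\eps\lambda_v\int_{X_v}\phi\dd\mu_v .
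\end{multline}
Subtracting \eqref{eq.upper} from~\eqref{eq.lower}, we find
\[
\liminf_n\ \eps\lambda_v
\Bigl(\int_{X_v}\phi\dd\mu_{x_n,v}-\int_{X_v}\phi\dd\mu_v\Bigr)
\geq-\frac{h_{\bar L}(D)}{\deg_L(X)} .
\]
As $h_{\bar L}(D)=d\deg_L(D)\,h'_{\bar L}(D)$, the two signs of~$\eps$
together give~\eqref{eq.main}.

The case $\phi=0$ of~\eqref{eq.main} is assertion~a). Now let $\phi$ have
at most logarithmic singularities along~$D$. The functions
$g_v+\log\abs{f_U}$ are locally bounded, $g_v$ is bounded below, and $X_v$
is compact. Hence $\abs\phi-cg_v$ is bounded above for $c$ large enough,
and \eqref{eq.main} gives assertion~b).
\end{proof}

\begin{rema}
The convergence of heights in \cite[Lemme~6.1]{CLT} was not needed, but it
follows as well. Two adelic metrics on~$M$ differ by continuous functions
at finitely many places. By Theorem~\ref{theo.equi}\,b) and~(B), passing
from one admissible metric to another changes both sides of the inequality
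in Lemma~\ref{lemm.metric} by the same amount. That inequality therefore
holds for every admissible~$\bar M$. Applied to~$\bar M^{-1}$, it shows
that $h_{\bar M}(x_n)$ converges to its right-hand side.
\end{rema}

\section{The case of subvarieties}
\label{sec.sub}

We prove Theorem~\ref{theo.sub}, again with $h_{\bar L}(X)=0$. For this we
quote the small sections from which the two parts of
Theorem~\ref{theo.equi} are derived. For an adelically metrized line
bundle~$\bar P$, put
\[
\sigma(\bar P)=\sup_{m,u}\Bigl(-\frac1m\sum_w\lambda_w
\log\sup_{X_w}\norm u_w\Bigr),
\]
where $m\geq1$ and $u$ is a nonzero global section of~$P^{\otimes m}$.

\begin{enumerate}
\item[(Z)] If $\bar P$ is ample and semi-positive, then
$\sigma(\bar P)\geq h'_{\bar P}(X)$. This is the arithmetic
Hilbert--Samuel formula combined with Minkowski's theorem \cite[\S1]{Zh}.

\item[(Y)] Let $f$ be a smooth function on~$X_v$ defined over~$F_v$, that
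is, $f=\log\norm1^{-1}$ for a smooth metric on the trivial bundle
of~$X_{F_v}$. Let $\bar L(\eps f)$ be $\bar L$ with its $v$-adic metric
multiplied by $\exp(-\eps f)$. As $\eps>0$ tends to~$0$ through rational
values,
\[
\sigma(\bar L(\eps f))\geq h'_{\bar L}(X)
+\eps\lambda_v\int_{X_v}f\dd\mu_v+\mathrm O(\eps^2).
\]
This is \cite[Lemma~3.3]{Yu}, with $\hc_1(\bar L(\eps f))^{d+1}$ expanded
in~$\eps$. It involves neither a divisor nor a singular function.
\end{enumerate}

The role of $h_{\bar P}(x_n)$ is now played by
\[
\ell_n(\bar P)=\frac{(\hc_1(\bar L)^p\hc_1(\bar P)|Y_n)}{\deg_L(Y_n)} .
\]
This is additive in the admissible bundle~$\bar P$, and
$\ell_n(\bar L)=(p+1)h'_{\bar L}(Y_n)$ tends to~$0$.

\begin{lemm}\label{lemm.sub}
\begin{enumerate}
\item If $u\neq0$ is a global section of an admissible~$\bar P$, then for
$n$ large enough each $\log\norm u_w^{-1}$ is $\mu_{Y_n,w}$-integrable,
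and
\[
\ell_n(\bar P)\geq
\sum_w\lambda_w\int_{X_w}\log\norm u_w^{-1}\dd\mu_{Y_n,w}.
\]
\item If $\bar P$ is ample and semi-positive, then
$\liminf_n\ell_n(\bar P)\geq h'_{\bar P}(X)$.
\item At every place~$v$, the measures $\mu_{Y_n,v}$ converge weakly
to~$\mu_v$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $n$ large, $u$ does not vanish identically on~$Y_n$. If $p=0$,
assertion~(1) follows from~\eqref{eq.height}. If $p>0$, apply
Theorem~\ref{theo.mahler} on~$Y_n$. The divisor of $u|_{Y_n}$ is an
effective cycle of dimension $p-1$, so its height is nonnegative by
hypothesis. This proves~(1).

Applying (1) to the powers of~$\bar P$, we see that
$\liminf_n\ell_n(\bar P)\geq\sigma(\bar P)$ for every admissible~$\bar P$.
With~(Z), this proves~(2).

Now take $\bar P=\bar L(\eps f)$. By~(B),
\[
\ell_n(\bar P)=\ell_n(\bar L)+\eps\lambda_v\int_{X_v}f\dd\mu_{Y_n,v}.
\]
Use~(Y), divide by $\eps\lambda_v$, and let $\eps$ tend to~$0$. This gives
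$\liminf_n\int f\dd\mu_{Y_n,v}\geq\int f\dd\mu_v$. The same holds
for~$-f$, so the integrals converge. The functions~$f$ are dense among the
continuous functions invariant under
$\operatorname{Gal}(\bar F_v/F_v)$ (see \cite[Theorem~7.12]{Gu} for $v$
ultrametric). All our measures are invariant under this group, so
averaging a test function over it proves~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.sub}]
Repeat Section~\ref{sec.log} with $\ell_n(\bar P)$ in place of
$h_{\bar P}(x_n)$ and $\mu_{Y_n,w}$ in place of~$\mu_{x_n,w}$. In
Lemma~\ref{lemm.metric}, assertion~(2) replaces
Theorem~\ref{theo.equi}\,a), and \eqref{eq.upper} follows. In the proof
of~\eqref{eq.lower}, assertion~(3) replaces Theorem~\ref{theo.equi}\,b).
Assertion~(1), for $u=s_D$, shows that for $n$ large the measures
$\mu_{Y_n,w}$ do not charge~$D_w$ and that $\phi$ is
$\mu_{Y_n,v}$-integrable. It also replaces~\eqref{eq.height}, of which
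only the inequality~$\geq$ was used. We thus obtain~\eqref{eq.main} for
the measures~$\mu_{Y_n,v}$, and with it the theorem.
\end{proof}

\end{document}
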